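\documentclass{siamltex}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\JJ}{\mathcal{J}}

\title{A Short Proof of the Shock Displacement Scaling for a Perturbed Scalar Conservation Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the rate function for the displacement of a viscous shock by a distance $x_0$ in a time $T$
under a weak random force. Garnier, Papanicolaou and Yang found its order of magnitude in five
regimes, as the correlation length of the force tends to zero. We obtain the five regimes together
from one estimate: on bounded time intervals the rate is comparable to $\min(x_0^2,|x_0|)/T$, as soon
as the correlation length is at most $T$. The lower bound is a mass balance. The upper bound comes
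from a single feedback control and the contraction mapping theorem. The proof does not separate
small displacements from large ones and takes no limit in the correlation length.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}

\section{Introduction}

A viscous shock is stable, and a weak random force is unlikely to carry it far from its deterministic
position. The exponential rate of this rare event is the least energy of a force that produces the
displacement. The main theorem of Garnier, Papanicolaou and Yang \cite[Theorem 5.2]{GPY} says that
this energy is quadratic in small displacements, linear in large ones, and inversely proportional to
the duration when the duration is short. Our aim is to give a simpler proof of that theorem.

The only earlier proof that we know is the one in \cite{GPY}. It uses one test function for small
displacements and another for large ones. For each of them, one lemma removes the spatial cutoff of
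the noise and another passes to the limit of vanishing correlation length. A proposition and a fifth
lemma give the lower bound. We keep the idea of that lower bound, which is to integrate the equation
in space. For the upper bound we use no test function. The displaced wave is itself a solution of the
unforced equation, so we pull the state towards it by feedback. The cost is then bounded by the
squared distance between the two waves divided by the duration, and this squared distance is
quadratic for small shifts and linear for large ones. The argument needs one lemma and one
contraction, and it uses no result of \cite{GPY}.

Our feedback combines known ideas. A gain that blows up at the final time is the drift of the Brownian
bridge. Such gains are used for couplings by Wang \cite{Wang} and for prescribed-time control by
Song, Wang, Holloway and Krstic \cite{Song}, from whom we also take the rescaling of the state.
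Azouani and Titi \cite{AT} feed back a coarse version of the state and leave the remainder to the
viscosity. Refining the scale as the final time approaches goes back to Lebeau and Robbiano
\cite{LR}; see Xiang \cite{Xiang} for a feedback version. What keeps the present proof short is that,
if one smooths at a length equal to the remaining time, then the smoothing error is just one more
Lipschitz flux in the conservation law.

Section \ref{sec:formulation} introduces the equation and the rate function. Section
\ref{sec:displacement} states the theorem and proves the two bounds, and Section \ref{sec:conclusion}
concludes. The appendix contains the proofs of the lemma and of a corollary for stationary shocks.

\section{The conservation law and its rate function}
\label{sec:formulation}

Let $D>0$ and let $U(x-\gamma t)$ be a traveling wave of
\[
	u_t+(F(u))_x=Du_{xx},\qquad x\in\RR .
\]
The hypotheses on the flux and on the wave are those of \cite{GPY}.

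\begin{assumption}
	\label{asmp:flux}
	The flux $F$ is of class $\mathcal{C}^2$, with $F'$ and $F''$ bounded. The profile $U$ is of class
	$\mathcal{C}^2$ and has distinct limits $u_\pm$ at $\pm\infty$, which satisfy the Lax condition
	$F'(u_+)<\gamma<F'(u_-)$.
\end{assumption}

The profile solves
\begin{equation}
	\label{eq:profile}
	DU''=(F'(U)-\gamma)\,U' .
\end{equation}
The coefficient $F'(U)-\gamma$ has a positive limit at $-\infty$ and a negative limit at $+\infty$.
Hence $U'$ decays exponentially in both directions.

Suppose that the equation is forced by $\eps\Phi$ applied to a space-time white noise, where $\Phi$ is
an integral operator on $L^2=L^2(\RR)$. The large deviations as $\eps\to0$ take place in the space
$\mathcal{E}^1=U+\mathcal{C}([0,T],H^1)$ and are described by the controlled equation
\begin{equation}
	\label{eq:control}
	u_t+(F(u))_x=Du_{xx}+\Phi h,\qquad u(0)=U,
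\end{equation}
with $h\in L^2([0,T],L^2)$. The rate function and the rate of an event $A\subset\mathcal{E}^1$ are
\[
	I(u)=\inf\Big\{\frac12\int_0^T\|h(t)\|_{L^2}^2\,dt:\ (u,h)\text{ solves (\ref{eq:control})}\Big\},
	\qquad \JJ(A)=\inf_{u\in A}I(u),
\]
where $\inf\emptyset=\infty$. For $u\in\mathcal{E}^1$ both $(F(u))_x$ and $\Phi h$ lie in
$L^2([0,T],L^2)$, so mild solutions of (\ref{eq:control}) are the same as solutions in the sense of
distributions. From here on everything is deterministic.

We use one textbook fact about the linear heat equation \cite[Chap.~XVIII]{DL}, whose kernel we denote
by $G_t(x)=(4\pi Dt)^{-1/2}e^{-x^2/(4Dt)}$.

\begin{itemize}
	\item[(H)] Let $k\in\{0,1\}$, $y_0\in H^k$ and $f\in L^2([0,T],H^{k-1})$. The problem
	$y_t=Dy_{xx}+f$, $y(0)=y_0$, has exactly one solution in $\mathcal{C}([0,T],L^2)$. It is given by
	Duhamel's formula and belongs to $\mathcal{C}([0,T],H^k)\cap L^2([0,T],H^{k+1})$.
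\end{itemize}

\section{Wave displacement from the feedback point of view}
\label{sec:displacement}

\subsection{The setting and the theorem}

The event of interest is that the wave ends with its shape intact, at distance $x_0$ from its
unperturbed position:
\[
	A=\{u\in\mathcal{E}^1:\ u(0)=U,\ u(T)=U(\cdot-\gamma T-x_0)\}.
\]
We write $\hat f(\xi)=\int f(x)e^{-i\xi x}dx$.

\begin{assumption}
	\label{asmp:noise}
	\begin{enumerate}
		\item The final position satisfies $\gamma T+x_0\geq0$.
		\item For some $\sigma,L_0,l_c>0$, the kernel of $\Phi$ is
		\[
			\Phi(x,x')=\rho(x)\,\frac{1}{l_c}\phi_1\Big(\frac{x-x'}{l_c}\Big),
			\qquad \rho(x)=\sigma\phi_0\Big(\frac{x}{L_0}\Big),
		\]
		where $\phi_0,\phi_1\in L^1\cap H^1$ and $\phi_0>0$.
		\item There are $M>0$ and an integer $m\geq1$ such that, for all $x$ and $\xi$,
		\[
			1/\phi_0(x)\leq M(1+|x|)^m,\qquad 1/|\hat\phi_1(\xi)|\leq M(1+|\xi|)^m .
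		\]
	\end{enumerate}
\end{assumption}

This is a part of \cite[Assumption 5.1]{GPY}. It is also assumed there that $\hat\phi_1(0)=1$ and that
$\phi_0$ is smooth, equal to $1$ on $[-1,1]$ and monotone on each side. We do not need these
conditions.

\begin{theorem}
	\label{thm:main}
	Fix $C_0\geq1$ and $T_*>0$, and let Assumptions \ref{asmp:flux} and \ref{asmp:noise} hold with
	$L_0=\gamma T+x_0+C_0$. There are constants $C_1,C_2>0$, independent of $x_0$, $T$ and $l_c$, such
	that
	\begin{equation}
		\label{eq:main}
		C_1\,\frac{\min(x_0^2,|x_0|)}{T}\ \leq\ \JJ(A)\ \leq\ C_2\,\frac{\min(x_0^2,|x_0|)}{T}
		\qquad\text{for } 0<l_c\leq T\leq T_* .
	\end{equation}
	In particular, as $l_c\to0$,
	\begin{equation}
		\label{eq:five}
		\JJ(A)=
		\begin{cases}
			\Theta(x_0^2),   &\text{$|x_0|$ small, $T$ fixed,}\\
			\Theta(x_0^2/T), &\text{$|x_0|$ small, $T$ small,}\\
			\Theta(|x_0|),   &\text{$|x_0|$ large, $T$ fixed,}\\
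			\Theta(|x_0|/T), &\text{$|x_0|$ large, $T$ small,}\\
			\Theta(1/T),     &\text{$x_0\neq0$ fixed, $T$ small.}
		\end{cases}
	\end{equation}
\end{theorem}
\begin{proof}
	The two inequalities in (\ref{eq:main}) are proved in Sections \ref{sec:lower} and \ref{sec:upper}.
	To read off (\ref{eq:five}), take $T_*=T$ when $T$ is fixed and $T_*=1$ when $T$ is small.
\end{proof}

\textbf{Remark.} Here $\Theta(g)$ denotes a quantity between two positive constant multiples of $g$.
Theorem 5.2 of \cite{GPY} is the statement that (\ref{eq:five}) holds for some $C_0$. We see that
$C_0=1$ works for all profiles and all kernels.

For a stationary shock the restriction to short times can be dropped from two of the regimes. With the
third and fourth lines of (\ref{eq:five}), this recovers \cite[Corollary 5.3]{GPY}.

\begin{corollary}
	\label{cor:stationary}
	If $\gamma=0$, then the second and fifth lines of (\ref{eq:five}) hold uniformly in
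	$T\in(0,\infty)$.
\end{corollary}
\begin{proof}
	The argument is in Appendix \ref{pf:stationary}.
\end{proof}

Below, $C$ denotes positive constants that depend only on $F$, $U$, $D$, $\sigma$, $\phi_0$, $\phi_1$,
$M$, $m$, $C_0$ and $T_*$. For both bounds we measure the state from the displaced wave
$V(t,x)=U(x-\gamma t-x_0)$, which solves the unforced equation and belongs to $\mathcal{E}^1$. In terms
of $w=u-V$, equation (\ref{eq:control}) reads
\begin{equation}
	\label{eq:w}
	w_t+\big(F(V+w)-F(V)\big)_x=Dw_{xx}+\Phi h,\qquad w(0)=w_0,
\end{equation}
where
\begin{equation}
	\label{eq:w0}
	w_0(x)=U(x)-U(x-x_0)=\int_0^{x_0}U'(x-y)\,dy .
\end{equation}
The condition $u\in A$ becomes $w\in\mathcal{C}([0,T],H^1)$ and $w(T)=0$.

\subsection{Proof of Theorem \ref{thm:main}: the lower bound}
\label{sec:lower}

The force has to supply the mass of $-w_0$. Let $u\in A$ solve (\ref{eq:control}). Take
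$\chi\in\mathcal{C}_c^\infty(\RR)$ with $\chi(0)=1$ and test (\ref{eq:w}) against
$\chi_n=\chi(\cdot/n)$:
\[
	-\int w_0\chi_n\,dx
	=\int_0^T\!\!\int\Big[\big(F(V+w)-F(V)\big)\chi_n'+Dw\chi_n''+\chi_n\Phi h\Big]dx\,dt .
\]
The first two terms on the right vanish as $n\to\infty$, because $F$ is Lipschitz, $w$ is bounded in
$L^2$, and $\chi_n',\chi_n''\to0$ in $L^2$. For the third, the inequalities of Cauchy--Schwarz and Young
give $\|\Phi h\|_{L^1}\leq\|\rho\|_{L^2}\|\phi_1\|_{L^1}\|h\|_{L^2}=C\sqrt{L_0}\,\|h\|_{L^2}$. Since
$\int w_0\,dx=x_0(u_+-u_-)$ by (\ref{eq:w0}), we obtain
\[
	|x_0|\leq C\sqrt{L_0}\int_0^T\|h(t)\|_{L^2}\,dt
	\leq C\sqrt{L_0T}\,\Big(\int_0^T\|h(t)\|_{L^2}^2\,dt\Big)^{1/2}.
\]
Therefore, for all $T>0$ and $l_c>0$, and with $C$ independent of $T_*$,
\begin{equation}
	\label{eq:lower}
	\JJ(A)\geq\frac{x_0^2}{CL_0T}.
\end{equation}
For $T\leq T_*$ we have $L_0\leq C\max(1,|x_0|)$, and the first inequality in (\ref{eq:main}) follows.

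\subsection{Proof of Theorem \ref{thm:main}: the upper bound}
\label{sec:upper}

The noise is weak far from the origin, so we work in a weighted space. Let
\[
	\omega(x)=(1+|x|/L_0)^m,\qquad X=\{f:\ \omega f\in L^2\},\qquad \|f\|_X=\|\omega f\|_{L^2}.
\]
Then $1/\rho\leq C\omega$, and $1\leq\omega(x)\leq(1+|x|)^m$ because $L_0\geq1$. Since
$\omega(x+y)\leq\omega(x)\omega(y)$, Young's inequality takes the form
\begin{equation}
	\label{eq:young}
	\|g*f\|_X\leq\|\omega g\|_{L^1}\|f\|_X .
\end{equation}

If $\Phi$ were the identity, we would use a feedback $h$ proportional to $-w/(T-t)$. In general $w$ is
not in the range of $\Phi$, but it is so up to the derivative of a small flux. In the next two
statements $0<l_c\leq T\leq T_*$, and $L_0\geq1$ is arbitrary.

\begin{lemma}
	\label{lma:split}
	For $0<\tau\leq T$ there are linear operators $B_\tau:X\to L^2$ and $R_\tau:X\to X$, strongly
	continuous in $\tau$, such that every $f\in X$ satisfies
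	\[
		f=\Phi B_\tau f+(R_\tau f)_x,\qquad
		\|B_\tau f\|_{L^2}\leq C\,(T/\tau)^m\|f\|_X,\qquad
		\|R_\tau f\|_X\leq C\tau\|f\|_X .
	\]
\end{lemma}
\begin{proof}
	The operators are written down in Appendix \ref{pf:split}.
\end{proof}

We use the lemma with $\tau=T-t$. The factor $\tau$ in the last bound then cancels the singular gain,
and the decay of the state cancels the factor $(T/\tau)^m$.

\begin{proposition}
	\label{prop:steer}
	Let $V$ be any translate of the traveling wave and let $w_0\in X\cap H^1$. Then (\ref{eq:w}) has a
	solution $(w,h)$ with $w\in\mathcal{C}([0,T],H^1)$, $w(T)=0$, and
	\[
		\|h(t)\|_{L^2}\leq\frac{C}{T}\,\|w_0\|_X\qquad\text{for almost every }t\in[0,T].
	\]
\end{proposition}
\begin{proof}
	Put $a(t)=(1-t/T)^{m+1}$ and look for a solution of the form
	\[
		w(t)=a(t)\,v(t),\qquad h(t)=a'(t)\,B_{T-t}v(t).
	\]
	By Lemma \ref{lma:split}, $\Phi h=a'v-a'(R_{T-t}v)_x$. The term $a'v$ cancels with the same term in
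	$w_t$, and $a'/a=-(m+1)/(T-t)$. So (\ref{eq:w}) holds provided that $v$ solves the unforced
	conservation law
	\begin{equation}
		\label{eq:v}
		v_t+(N_t(v))_x=Dv_{xx},\qquad v(0)=w_0,
	\end{equation}
	with the flux
	\[
		N_t(f)=\frac{F(V(t)+a(t)f)-F(V(t))}{a(t)}-\frac{m+1}{T-t}\,R_{T-t}f,\qquad 0\leq t<T .
	\]
	For each $f\in X$ the map $t\mapsto N_t(f)\in X$ is continuous. Since $F$ is Lipschitz and
	$\|R_\tau\|\leq C\tau$, we have, uniformly in $t$,
	\[
		N_t(0)=0,\qquad \|N_t(f)-N_t(g)\|_X\leq C\|f-g\|_X .
	\]

	We solve (\ref{eq:v}) by finding a fixed point of
	\[
		(\Gamma v)(t)=G_t*w_0-\int_0^t\partial_xG_{t-s}*N_s(v(s))\,ds
	\]
	in $L^\infty([0,T],X)$, with Bielecki's norm
	$\|v\|_\lambda=\operatorname{ess\,sup}_t\,e^{-\lambda t}\|v(t)\|_X$. By scaling,
	$\|\omega G_t\|_{L^1}\leq C$ and $\|\omega\,\partial_xG_t\|_{L^1}\leq Ct^{-1/2}$ for $t\leq T_*$. By
	(\ref{eq:young}), the Lipschitz constant of $\Gamma$ is therefore at most
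	$C\int_0^\infty s^{-1/2}e^{-\lambda s}ds=C\sqrt{\pi/\lambda}$. Choose $\lambda$ so that this equals
	$1/2$. Then $\Gamma$ has a fixed point $v$, and
	$\|v\|_\lambda\leq2\|\Gamma0\|_\lambda\leq C\|w_0\|_X$. Since $e^{\lambda T}\leq C$, we get for almost
	every $t$
	\[
		\|h(t)\|_{L^2}\leq\frac{m+1}{T}\Big(\frac{T-t}{T}\Big)^m\cdot
		C\Big(\frac{T}{T-t}\Big)^m\|v(t)\|_X\leq\frac{C}{T}\,\|w_0\|_X .
	\]

	It remains to check the regularity of $w$. As $N_t(v(t))$ is bounded in $L^2$, fact (H) with $k=0$
	shows that $v$, and hence $w=av$, lies in $\mathcal{C}([0,T],L^2)\cap L^2([0,T],H^1)$. In particular
	$w(T)=a(T)v(T)=0$. Because $F'$ is bounded, $(F(V+w)-F(V))_x$ is now in $L^2([0,T],L^2)$, as is
	$\Phi h$. Applying (H) with $k=1$ to (\ref{eq:w}) gives $w\in\mathcal{C}([0,T],H^1)$.
\end{proof}

We apply the proposition to the function (\ref{eq:w0}). It is $w_0=\pm U'*\mathbf{1}_K$, where $K$ is
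the interval with endpoints $0$ and $x_0$. From $0\leq\gamma T+x_0\leq L_0$ we get
$|x_0|\leq L_0+|\gamma|T_*\leq CL_0$, so $\omega\leq C$ on $K$. Also $\omega U'$ is bounded by $C$ in
$L^1$ and in $L^2$, by exponential decay. Using (\ref{eq:young}) with the two factors in either order,
\begin{equation}
	\label{eq:distance}
	\|w_0\|_X\leq C\min\big(\|\mathbf{1}_K\|_{L^1},\|\mathbf{1}_K\|_{L^2}\big)
	=C\min\big(|x_0|,|x_0|^{1/2}\big).
\end{equation}
Moreover $w_0\in H^1$, since $U'\in L^2$. Proposition \ref{prop:steer} gives a path $u=V+w\in A$, and
\[
	\JJ(A)\leq\frac12\int_0^T\|h(t)\|_{L^2}^2\,dt\leq\frac{C}{T}\,\|w_0\|_X^2
	\leq C\,\frac{\min(x_0^2,|x_0|)}{T}.
\]
This is the second inequality in (\ref{eq:main}).

\medskip
\textbf{Remark.} The feedback also avoids a regularity difficulty. In \cite{GPY} the residuals of the
test functions are treated as Schwartz functions, which takes more smoothness than Assumption
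\ref{asmp:flux} provides. For instance, the sliding wave $U(x-(\gamma+x_0/T)t)$ used there has a
residual proportional to a translate of $U'$. If $\phi_0$ is smooth and
$\hat\phi_1(\xi)=(1+\xi^2)^{-2}$, then the range of $\Phi$ consists of $\mathcal{C}^3$ functions. For
$x_0\neq0$ the sliding wave can then have finite cost only if $U\in\mathcal{C}^4$. By
(\ref{eq:profile}), $U'$ never vanishes and $F(U)-\gamma U-DU'$ is constant, so this forces $F$ to be
of class $\mathcal{C}^3$ between $u_+$ and $u_-$. The proof above covers every flux allowed by
Assumption \ref{asmp:flux}.

\section{Conclusion and an open problem}
\label{sec:conclusion}

On bounded time intervals the five scaling laws of \cite{GPY} are instances of the single estimate
(\ref{eq:main}). Its two sides come from the mass and from the weighted $L^2$ norm of the difference
between the two waves. Our constants depend on $T_*$, and we do not determine the order of $\JJ(A)$
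when $x_0$ and $T$ are both large, a question raised in \cite{GPY}.

\appendix

\section{Proofs for Section \ref{sec:displacement}}

\subsection{Proof of Lemma \ref{lma:split}}
\label{pf:split}

Fix an even probability density $\eta\in\mathcal{C}_c^\infty((-1,1))$. Let
$\eta_\tau=\tau^{-1}\eta(\cdot/\tau)$ and $\rho_\tau=\eta_\tau*\rho$. We smooth $f$ as in one step of
the Richardson--Lucy iteration \cite{Lucy,Richardson}:
\[
	P_\tau f=\rho\,\big(\eta_\tau*(f/\rho_\tau)\big)=\int p_\tau(\cdot,y)f(y)\,dy,
	\qquad p_\tau(x,y)=\frac{\rho(x)\,\eta_\tau(x-y)}{\rho_\tau(y)} .
\]
The normalization makes $p_\tau(\cdot,y)$ a probability density supported in $[y-\tau,y+\tau]$.

We first show that $P_\tau f$ is in the range of $\Phi$. Define $B_\tau$ by
\[
	\widehat{B_\tau f}(\xi)=\frac{\hat\eta(\tau\xi)}{\hat\phi_1(l_c\xi)}\,\widehat{(f/\rho_\tau)}(\xi).
\]
The number $\rho_\tau(y)$ is an average of $\rho$ over $[y-\tau,y+\tau]$, so
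$1/\rho_\tau(y)\leq C\omega(\tau)\omega(y)\leq C\omega(y)$. Hence $\|f/\rho_\tau\|_{L^2}\leq C\|f\|_X$.
Since $l_c\leq T$ and $\tau\leq T$, we have $1+l_c|\xi|\leq(T/\tau)(1+\tau|\xi|)$, and the rapid decay
of $\hat\eta$ gives
\[
	\Big|\frac{\hat\eta(\tau\xi)}{\hat\phi_1(l_c\xi)}\Big|
	\leq M(T/\tau)^m(1+\tau|\xi|)^m|\hat\eta(\tau\xi)|\leq C(T/\tau)^m .
\]
The bound on $B_\tau$ follows from Plancherel's theorem, and $\Phi B_\tau f=P_\tau f$ by construction.

Next, $P_\tau$ moves mass by a distance at most $\tau$, and we take for $R_\tau f$ the net mass that
crosses a given point:
\[
	R_\tau f(x)=\int r_\tau(x,y)f(y)\,dy,
	\qquad r_\tau(x,y)=\mathbf{1}_{\{x>y\}}-\int_{-\infty}^xp_\tau(z,y)\,dz .
\]
As a function of $x$, $r_\tau$ is the difference of the distribution functions of two probability
measures on $[y-\tau,y+\tau]$. So $|r_\tau(x,y)|\leq\mathbf{1}_{\{|x-y|\leq\tau\}}$, and
(\ref{eq:young}) gives $\|R_\tau f\|_X\leq2\tau\,\omega(\tau)\|f\|_X\leq C\tau\|f\|_X$. Moreover
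$\partial_xr_\tau(\cdot,y)=\delta_y-p_\tau(\cdot,y)$, so that by Fubini's theorem
$(R_\tau f)_x=f-P_\tau f$ in the sense of distributions.

Finally, $\rho_\tau$, $r_\tau$ and $\hat\eta(\tau\,\cdot)$ are pointwise continuous in $\tau$, and the
pointwise bounds above are locally uniform in $\tau\in(0,T]$. Strong continuity follows by dominated
convergence.

\subsection{Proof of Corollary \ref{cor:stationary}}
\label{pf:stationary}

Here $x_0\geq0$ and $L_0=x_0+C_0$, so (\ref{eq:lower}) gives both lower bounds for every $T>0$. Take
$T_*=1$. It is enough to show that $\JJ(A)\leq Cx_0^2/T$ when $l_c\leq\min(T,1/2)$. For $T\leq1$ this
is contained in (\ref{eq:main}).

For $T>1$, cut $[0,T]$ into $n=\lceil T\rceil$ intervals of length $T/n\in(1/2,1]$. On the $j$th
interval, use Proposition \ref{prop:steer} to go from $U(\cdot-(j-1)x_0/n)$ to the stationary wave
$V=U(\cdot-jx_0/n)$. The initial difference is $U'*\mathbf{1}_K$, where $K\subset[0,L_0]$ is an
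interval of length $x_0/n$. As in (\ref{eq:distance}), its norm in $X$ is at most $Cx_0/n$. The
concatenated path belongs to $A$, and its control satisfies
$\|h(t)\|_{L^2}\leq C(n/T)(x_0/n)=Cx_0/T$ almost everywhere. Thus $\JJ(A)\leq Cx_0^2/T$.

\begin{thebibliography}{9}

\bibitem{AT}
{\sc A.~Azouani and E.~S. Titi}, {\em Feedback control of nonlinear dissipative systems by finite
  determining parameters -- a reaction-diffusion paradigm}, Evol. Equ. Control Theory, 3 (2014),
  pp.~579--594.

\bibitem{DL}
{\sc R.~Dautray and J.-L. Lions}, {\em Mathematical Analysis and Numerical Methods for Science and
  Technology, Vol.~5: Evolution Problems I}, Springer-Verlag, Berlin, 1992.

\bibitem{GPY}
{\sc J.~Garnier, G.~Papanicolaou, and T.-W. Yang}, {\em Anomalous shock displacement probabilities for
  a perturbed scalar conservation law}, arXiv:1206.1369, 2012.

\bibitem{LR}
{\sc G.~Lebeau and L.~Robbiano}, {\em Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial
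  Differential Equations, 20 (1995), pp.~335--356.

\bibitem{Lucy}
{\sc L.~B. Lucy}, {\em An iterative technique for the rectification of observed distributions},
  Astron. J., 79 (1974), pp.~745--754.

\bibitem{Richardson}
{\sc W.~H. Richardson}, {\em Bayesian-based iterative method of image restoration}, J. Opt. Soc.
  Amer., 62 (1972), pp.~55--59.

\bibitem{Song}
{\sc Y.~Song, Y.~Wang, J.~Holloway, and M.~Krstic}, {\em Time-varying feedback for regulation of
  normal-form nonlinear systems in prescribed finite time}, Automatica, 83 (2017), pp.~243--251.

\bibitem{Wang}
{\sc F.-Y. Wang}, {\em Harnack inequality for SDE with multiplicative noise and extension to Neumann
  semigroup on nonconvex manifolds}, Ann. Probab., 39 (2011), pp.~1449--1467.

\bibitem{Xiang}
{\sc S.~Xiang}, {\em Quantitative rapid and finite time stabilization of the heat equation},
  arXiv:2010.04696, 2020.

\end{thebibliography}

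\end{document}
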